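\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\du}{\overline d}
\newcommand{\dl}{\underline d}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Dimers and Magnetic Tension: Optimal Gauges From Monomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the discrete object behind the magnetic tension minimizer $g$, the Legendre dual of a dimer limit shape. This answers a question of A.~Bobenko and N.~Bobenko for doubly periodic weights, on general planar bipartite graphs and arbitrary domains.

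Every finite dimer model has a gauge in which all edge weights and all monomer correlations are at most one. We prove that these gauges converge to $g$ in the liquid region, and that $g$ gives the exact exponential order of monomer correlations and of the inverse Kasteleyn matrix there. On gas bubbles the limits of optimal gauges are precisely the admissible extensions of $g$. In frozen corners the two tangential extensions of $g$ are monomer exponents, and their difference is the exact exponential cost of a defect.

The proofs rest on switching paths in double dimer configurations. They use no formula for the inverse Kasteleyn matrix of the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and Main Results}

The height function of a dimer model on a domain of size $N$ concentrates around a limit shape $h$, which minimizes the surface tension $\int\sigma(\nabla h)$ \cite{CKP,KOS,Kuc}. The limit shape divides the domain into liquid, gas and frozen regions, whose geometry was studied in \cite{KO,DS,ADPZ}.

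There is a second macroscopic function. In the liquid region the Euler--Lagrange equation says that $\nabla\sigma(\nabla h)$ is a rotated gradient $J\nabla g$. For the Aztec diamond and the hexagon, Bobenko and Bobenko \cite{BB} wrote $g$ as the real part of an Abelian integral on an M-curve and extended it along tangent lines to the other regions. They showed that the extensions minimize the \emph{magnetic tension} $\int\rho(J\nabla g)$, where $\rho$ is the Ronkin function. They asked what $g$ means before the scaling limit, and conjectured a relation to an optimal gauge transformation.

The question is tied to a basic difficulty. Dimer correlations are minors of the inverse Kasteleyn matrix $K^{-1}$, whose entries typically range over scales exponential in $N$. An asymptotic analysis has to begin by finding this exponential factor, and so far this has been done one family of domains at a time. Kenyon \cite{Ken} built a gauge from the limit shape for certain honeycomb domains without frozen regions. Contour integrals give the factor for sawtooth polygons \cite{Pet}, for periodic Aztec diamonds \cite{BeBo} and for astroidal zig-zag graphs \cite{BBG}. Huang \cite{Hua} recently obtained full asymptotics of $K^{-1}$ for uniform lozenge tilings of a large class of polygons. In the approach through perfect t-embeddings \cite{CLR} a good gauge is an input. Closest in spirit is the work of Kenyon and Wolfram \cite{KW}. They prove that the critical gauge of the \emph{multinomial} dimer model converges to a solution of the dual equation, and suggest that this point of view may also be useful for the standard model.

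This paper has three main results. First, let $M(b,w)$ be the partition function with two vertices $b,w$ removed, divided by the full partition function. We call a gauge optimal if all edge weights and all $M(b,w)$ are at most one. Such gauges always exist (Section~\ref{sec:gauge}). We prove that after division by $N$ they converge to $g$, and that
\[
M(b,w)=e^{N(g(y)-g(x))+o(N)}\qquad (b\approx Nx,\ w\approx Ny)
\]
for $x,y$ in one liquid component (Theorem~\ref{thm:main}). Nothing is assumed about the boundary beyond the existence of a limit shape.

Second, the same exponent is attained by $K^{-1}$, in spite of the cancellations in its entries (Theorem~\ref{thm:K}). So $Ng$ is, to leading order, the only gauge in which $K^{-1}$ has no exponential growth.

Third, we explain the non-uniqueness of the extensions found in \cite{BB}. On gas bubbles every admissible extension is a limit of optimal gauges, and monomers select the extreme ones (Theorem~\ref{thm:gas}). In a frozen corner monomers select the two tangential extensions $g_\pm$, and a defect has probability $e^{-N(g_+-g_-)+o(N)}$ (Theorem~\ref{thm:frozen}). The geometry here is that of the tangent method \cite{CS,DGR}, justified for the ice model in \cite{Agg}. Rates of this kind are known for solvable cases through orthogonal polynomials \cite{Joh}, and for the domain-wall six-vertex model \cite{LZ}.

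The starting point is that $-\log M$ is a directed distance. This comes from a switching inequality of the type used by Jerrum, Sinclair and Vigoda \cite{JSV}. Related bounds and rescalings appear in \cite{KRS,CGVY}, so the existence of optimal gauges should be regarded as elementary. The main step is to superimpose the model with a translation invariant one and to switch along level lines of the height difference, in the spirit of cluster swapping \cite{She}. The opposite bounds come from an analogue of the Simon--Lieb inequality \cite{Sim,Lieb}.

Our weights are doubly periodic. We do not treat the quasi-periodic weights of \cite{BB}, nor quasi-frozen regions.

\section{The Dimer Model}
\label{sec:model}

Let $X$ be a finite bipartite graph with edge weights $\nu>0$, and let $Z(X)>0$ be the weighted number of its perfect matchings. The letters $b,w$ denote black and white vertices. The \emph{monomer correlation} is
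\[
M(b,w)=Z(X\setminus\{b,w\})/Z(X).
\]
An edge $bw$ has probability $\nu(bw)M(b,w)$. If $X$ is planar with Kasteleyn matrix $K$, then $|\det K|=Z(X)$. Cramer's rule gives
\begin{equation}\label{eq:KM}
|K^{-1}(b,w)|\le M(b,w),
\end{equation}
with equality when $bw$ is an edge. A \emph{gauge} is a real function $f$ on the vertices. It acts by
\[
\nu_f(bw)=\nu(bw)e^{f(w)-f(b)},\qquad M_f(b,w)=M(b,w)e^{f(b)-f(w)},
\]
and $K^{-1}$ transforms like $M$.

\subsection*{Periodic weights.}
Let $G$ be a connected $\Z^2$-periodic bipartite graph, properly embedded in the plane with bounded faces, and let $\nu>0$ be periodic. We identify vertices with points of $\R^2$. We make the usual non-degeneracy assumption that there is a periodic function $p_0>0$ on the edges which sums to one at each vertex. Constants $c,C>0$ may change from line to line and never depend on $N$.

The height function of a matching $\omega$ increases by $1_{e\in\omega}-p_0(e)$ on crossing an edge $e$ with its black end on the right. It is convenient to replace a slope $s$ by the \emph{current} $j=j_0+J^{-1}s$. Here $J(v_1,v_2)=(v_2,-v_1)$, and $j_0$ is the sum of $p_0(bw)(w-b)$ over a fundamental domain. This absorbs the rotation $J$ from all formulas.

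\subsection*{Amoeba, surface tension and Gibbs measures.}
For $B\in\R^2$ give the torus $G/n\Z^2$ the weights $\nu(bw)e^{\ip{B}{w-b}}$. Denote its partition function, monomer correlations and dimer measure by $Z_{n,B}$, $M_{n,B}$ and $\Pb_{n,B}$. We use the following results of \cite{KOS,She}.

\begin{itemize}
\item $n^{-2}\log Z_{n,B}$ converges to a convex $C^1$ function $\rho(B)$, the Ronkin function. Its Legendre transform $\sigma$ is finite and continuous on the Newton polygon $\Delta$ and infinite outside. We put
\[
A_j=\partial\sigma(j)=\{B:\nabla\rho(B)=j\}.
\]
\item All but finitely many interior points $j$ of $\Delta$ are \emph{liquid}: $\sigma$ is real analytic near $j$ with positive definite Hessian. An interior point is \emph{gaseous} if $A_j$ has non-empty interior. The vertices of $\Delta$ are \emph{frozen}. For gaseous and frozen $j$, the set $A_j$ is the closure of a component of the complement of the amoeba, and its boundary is a smooth curve.
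\item If $\nabla\rho(B)$ is liquid or $B$ lies outside the amoeba, a subsequence of $\Pb_{n,B}$ converges to an ergodic Gibbs measure $\mu_B$ with mean current $\nabla\rho(B)$. For gaseous or frozen $j$, all $B$ in the interior of $A_j$ give the same measure $\mu_j$. This is seen by shifting the contour in the integral formula for the local statistics.
\end{itemize}

\subsection*{Boundary conditions.}
Let $\Omega\subset\R^2$ be bounded and open. Let $G_N$ be finite induced subgraphs of $G$ that have perfect matchings, with dimer measures $\Pb_N$. We assume that $G_N/N$ lies in an $o(1)$-neighborhood of $\overline\Omega$, and that on each compact subset of $\Omega$ it agrees with $G/N$ for large $N$.

Our only further assumption is that there is a \emph{limit shape} $h$. This means that on each disc compactly contained in $\Omega$, the rescaled height function converges to $h$ uniformly in probability, modulo constants. We write $j(x)$ for the current of $h$.

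The variational principle \cite{CKP,KOS,Kuc} provides such sequences. Let $\Omega$ be a piecewise smooth Jordan domain with feasible boundary heights. Then there are simply connected $G_N$ approximating these data, and their limit shape is the minimizer of $\int\sigma(j)$.

Let $\cO\subset\Omega$ be the largest open set on which $h$ is $C^1$ with $j(x)$ in the interior of $\Delta$. The \emph{liquid region} is the open subset of $\cO$ where $j(x)$ is liquid. We fix one of its components $\cL$.

\begin{definition}
A locally Lipschitz function $g$ on an open subset of $\cO$ is \emph{admissible} if $\nabla g(x)\in A_{j(x)}$ almost everywhere.
\end{definition}

This is the condition $J\nabla g\in\partial\sigma(\nabla h)$ of \cite{BB}. Since $j$ is divergence free, an admissible function solves
\begin{equation}\label{eq:EL}
\Div\nabla\rho(\nabla g)=0.
\end{equation}
By convexity it minimizes the magnetic tension $\int\rho(\nabla g)$ under compactly supported perturbations.

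\section{Optimal Gauges}
\label{sec:gauge}

\begin{definition}
A gauge $f$ on $X$ is \emph{optimal} if $\nu_f(e)\le1$ for all edges $e$ and $M_f(b,w)\le1$ for all pairs $b,w$.
\end{definition}

By \eqref{eq:KM}, in an optimal gauge all entries of both $K$ and $K^{-1}$ have modulus at most one. Existence follows from the next inequality, cf.\ \cite{JSV}.

\begin{lemma}\label{lem:triangle}
If $b'w$ is an edge, then $M(b,w)\,\nu(b'w)\,M(b',w')\le M(b,w')$ for all $b,w'$.
\end{lemma}

\begin{proof}
Superimpose matchings of $X\setminus\{b,w\}$ and $X\setminus\{b',w'\}$ and add the edge $b'w$. In the resulting multigraph $b$ and $w'$ have degree one and all other vertices have degree two. So it consists of a path from $b$ to $w'$, doubled edges, and some number $\ell$ of loops.

It arises from at most $2^\ell$ pairs: after $b'w$ is removed, the division of each path between the two matchings is forced. It arises, with the same weight, from exactly $2^\ell$ pairs made of a perfect matching of $X$ and one of $X\setminus\{b,w'\}$.
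\end{proof}

Form a directed graph on the vertices of $X$. It has an arc $b\to w$ of length $-\log\nu(bw)$ for every edge, and an arc $w\to b$ of length $-\log M(b,w)$ for every pair with $M(b,w)>0$. By Lemma~\ref{lem:triangle}, a path $w'\to b'\to w\to b$ is never shorter than the arc $w'\to b$. Hence every cycle is at least as long as some cycle $b\to w\to b$, whose length is $-\log\Pb(bw)\ge0$.

The shortest path distance $\delta(u,v)\in(-\infty,\infty]$ is therefore well defined. It satisfies the triangle inequality, $\delta(u,u)=0$, and
\begin{equation}\label{eq:delta}
\delta(w,b)=-\log M(b,w).
\end{equation}

\begin{theorem}\label{thm:exist}
Every finite weighted bipartite graph with a perfect matching has an optimal gauge. A gauge $f$ is optimal if and only if $f(v)-f(u)\le\delta(u,v)$ for all $u,v$.
\end{theorem}

\begin{proof}
Optimality is this inequality on single arcs, which is equivalent to it for all pairs. The function $f(v)=\min_u\delta(u,v)$ is finite and satisfies it.
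\end{proof}

\begin{corollary}\label{cor:torus}
$M_{n,B}(b,w)\le e^{C(1+|B|)}$, where $C$ depends only on $G$ and $\nu$.
\end{corollary}

\begin{proof}
The optimal gauges of the torus form a convex set invariant under translations. Averaging gives a $\Z^2$-periodic one, $f$. On edges $f(w)-f(b)\le C(1+|B|)$. The sum of $p_0(bw)(f(w)-f(b))$ over a fundamental domain is zero, so a lower bound of the same form holds. As $G$ is connected, $f$ has oscillation at most $C(1+|B|)$. Finally $M_{n,B}(b,w)\le e^{f(w)-f(b)}$.
\end{proof}

We can now state the results for the liquid region. For a function $f_N$ on $G_N$, we write $f_N/N$ for $x\mapsto f_N(v)/N$, where $v$ is a vertex nearest to $Nx$.

\begin{theorem}\label{thm:main}
Let $f_N$ be any optimal gauges of $G_N$.
\begin{enumerate}
\item[(a)] On each component of $\cO$, every subsequence of $f_N/N$ has a further subsequence that converges locally uniformly modulo constants. All limits are admissible.
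\item[(b)] On $\cL$ there is an admissible function $g$, unique up to a constant, and $f_N/N\to g$ modulo constants.
\item[(c)] If $b_N/N\to x\in\cL$ and $w_N/N\to y\in\cL$, then
\[
\lim_{N\to\infty}\frac1N\log M(b_N,w_N)=g(y)-g(x).
\]
\end{enumerate}
\end{theorem}

Single entries of $K^{-1}$ oscillate and may vanish, so its order has to be measured by a local maximum.

\begin{theorem}\label{thm:K}
Let $K_N$ be a Kasteleyn matrix of $G_N$. For any open discs $D_1,D_2$ with closures in $\cL$,
\[
\lim_{N\to\infty}\frac1N\log\max_{b\in ND_1,\;w\in ND_2}|K_N^{-1}(b,w)|=\sup_{D_2}g-\inf_{D_1}g .
\]
\end{theorem}

\begin{corollary}
Let $f_N$ be gauges whose edge weights are bounded above and away from zero on compact subsets of $\cL$. In these gauges $|K_N^{-1}|\le e^{o(N)}$ locally uniformly on $\cL\times\cL$ if and only if $f_N/N\to g$ locally uniformly modulo constants.
\end{corollary}

\begin{proof}
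The functions $f_N$ are locally uniformly Lipschitz. Let $\tilde f$ be a subsequential limit of $f_N/N$. By Theorem~\ref{thm:K}, the exponent of the gauged matrix near $(x,y)$ is $(\tilde f-g)(x)-(\tilde f-g)(y)$. It is non-positive for all $x,y$ exactly when $\tilde f-g$ is constant.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:K} are proved in the next two sections.

\section{Proof of Magnetic Tension Minimization}
\label{sec:proof}

From now on $\delta$ is the distance on $G_N$. Let $\du(x,y)$ and $\dl(x,y)$ be the supremum and the infimum of all subsequential limits of $\delta(u_N,v_N)/N$, over vertices with $u_N/N\to x$ and $v_N/N\to y$. The function $\du$ is upper semicontinuous and satisfies the triangle inequality through points of $\Omega$. Also
\begin{equation}\label{eq:anti}
\dl(x,y)\ge-\du(y,x).
\end{equation}
Each vertex lies on an edge of probability at least $c$, along which $\delta$ is bounded in both directions. So the colors of $u_N,v_N$ do not matter.

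Exchanging the colors reverses $\delta$ and changes the signs of $j$, $B$ and $g$. We refer to this as \emph{color symmetry}.

\subsection{Two Discrete Estimates}

The first estimate shows that many vertices can be reached cheaply from any given one.

\begin{lemma}\label{lem:growth}
Let $u\in G_N$ and $R\ge C$. Suppose that no black vertex of $G_N$ within distance $R$ of $u$ has a neighbor outside $G_N$. Then there is a connected set $S^+\ni u$ of at least $cR^2$ vertices, all within distance $R$ of $u$, with $\delta(u,v)\le CR$ for $v\in S^+$.

With the colors exchanged in the hypothesis, there is such a set $S^-$ with $\delta(v,u)\le CR$.
\end{lemma}

\begin{proof}
Let $p(e)$ be the probability of $e$ under $\Pb_N$, with $p=0$ outside $G_N$, and let $\kappa=\frac12\min p_0$. Put $S_0=\{u\}$. To obtain $S_{k+1}$, add to $S_k$ all neighbors of its black vertices, and those neighbors $b$ of its white vertices $w$ for which $p(bw)\ge\kappa$. Each such step has length at most $C$.

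Let $\partial_W$ and $\partial_B$ be the sets of edges of $G$ that leave $S_k$ at a white and at a black vertex. Both $p$ and $p_0$ sum to one at every vertex of $S_k$, so
\[
\sum_{e\in\partial_W}(p_0-p)(e)=\sum_{e\in\partial_B}(p_0-p)(e).
\]
An edge of $\partial_W$ with $p<\kappa$ contributes at least $\kappa$. Every other boundary edge contributes at most one in modulus and leads to a new vertex of $S_{k+1}$. So a fixed fraction of the boundary edges are of the second kind. The isoperimetric inequality in $G$ gives $|S_{k+1}|\ge|S_k|+c|S_k|^{1/2}$. Take $S^+=S_k$ with $k=\lfloor cR\rfloor$.
\end{proof}

Now sample $\omega\sim\Pb_N$ and $\omega'\sim\mu_B$ independently. Orient the edges of $\omega'$ from black to white and those of $\omega$ from white to black. Then $\omega\triangle\omega'$ consists of oriented paths and loops. They are the level lines of the height difference $h_{\omega'}-h_\omega$, which is higher on their right.

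\begin{lemma}\label{lem:switch}
Fix $B$ and a compact set $Q\subset\Omega$. With probability tending to one, every simple oriented path $b'\to w\to\dots\to b\to w'$ of $\omega\triangle\omega'$ in $NQ$ satisfies
\[
\delta(w,b)\le\ip{B}{b-w}+5\log N .
\]
\end{lemma}

\begin{proof}
Fix $b',w,b,w'$ and let $E$ be the event that such a path exists. It is a local event, so we may first take $\omega'\sim\Pb_{n,B}$ with $n$ large.

Switch $\omega$ along the part of the path from $w$ to $b$, and switch $\omega'$ along the whole path. This gives a matching of $G_N\setminus\{b,w\}$ and a matching of the torus without $b',w'$. The map is injective, since the path is recovered by following the two new matchings alternately from $w$. The old weight equals the new weight times $\nu(b'w)\nu(bw')e^{\ip{B}{w'-b'}}$. By \eqref{eq:delta} and Corollary~\ref{cor:torus},
\[
\Pb(E)\le C\,e^{\ip{B}{w'-b'}}M(b,w)\,M_{n,B}(b',w')\le C_B\,e^{\ip{B}{b-w}-\delta(w,b)} .
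\]
Let $n\to\infty$ and sum over the $O(N^4)$ quadruples that violate the claimed inequality.
\end{proof}

\subsection{The Local Bound}

Let $\sigma'(j;v)$ denote the one-sided derivative of $\sigma$ at $j$ in the direction $v$. In the next statement $j(x)$ may lie on $\partial\Delta$.

\begin{proposition}\label{prop:local}
Let $h$ be $C^1$ near $x\in\Omega$. Let $v\ne0$ be such that $j(x)+tv$ is in the interior of $\Delta$ for small $t>0$, and let $a>\sigma'(j(x);v)$. Then there is $r_0>0$ such that
\[
\du(y,y+rv')\le ra\qquad\text{whenever }|y-x|<r_0,\ |v'-v|<r_0,\ 0<r<r_0 .
\]
\end{proposition}

\begin{proof}
Write $j=j(x)$. The derivative of $t\mapsto\sigma(j+tv)$ decreases to $\sigma'(j;v)$ as $t\downarrow0$. Fix $t>0$ such that $j+tv$ is liquid and $\ip{\nabla\sigma(j+tv)}{v}<a$. Take linearly independent $v_1,v_2$ close to $tv$ with $v_1+v_2=2tv$. Put $B_i=\nabla\sigma(j+v_i)$ and $s=1/(2t)$. Then
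\[
v=sv_1+sv_2,\qquad a_0:=s\ip{B_1}{v_1}+s\ip{B_2}{v_2}<a .
\]
Constants below may depend on these choices.

Fix a small $\theta>0$, and then $\eta>0$ much smaller than $\theta$. Put $R=rN$, and let $D$ be the disc about $Ny$ of radius $10s(|v_1|+|v_2|)R$. Choose $r_0<\theta$ so small that $|j(\cdot)-j|\le\eta$ on $D/N$.

\emph{Tracks.} Take $\omega'\sim\mu_{B_i}$. By the limit shape assumption and the ergodic theorem, with probability tending to one $h_{\omega'}-h_\omega$ is within $C\eta R$ on $D$ of an affine function with gradient $Jv_i$. Fix a pair $\omega,\omega'$ for which this and the conclusion of Lemma~\ref{lem:switch} hold.

Let $\ell$ be a line parallel to $v_i$ that meets the concentric disc of half the radius. Let $k$ be the value of the height difference nearest to the value of the affine function on $\ell$. The oriented edges with a face of height $k$ on their left form disjoint paths and loops. Within $D$ they lie in a strip of width $C\eta R$ around $\ell$. Their net flux across any dual path from one side of the strip to the other is one. So one of the paths traverses the strip from end to end in the direction $v_i$. We call it the \emph{track} along $\ell$.

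A step from black to white has bounded length. Hence Lemma~\ref{lem:switch} gives
\begin{equation}\label{eq:track}
\delta(u,u')\le\ip{B_i}{u'-u}+O(\log N)
\end{equation}
whenever $u$ precedes $u'$ on the track and neither is an end vertex.

\emph{Crossings.} Let $u_0$ and $u_4$ be vertices within $o(N)$ of $Ny$ and $N(y+rv')$. Apply Lemma~\ref{lem:growth} with radius $\theta R$ to obtain $S^+$ at $u_0$ and $S^-$ at $u_4$. These sets have at least $c\theta^2R^2$ vertices, so they have width at least $c\theta R$ in every direction. They are connected and $\eta\ll\theta$. Thus $S^+$ contains a path across the strip of some track in direction $v_1$, and $S^-$ contains a path across the strip of some track in direction $v_2$.

The two strips meet in a parallelogram within $O(\theta R)$ of $u_0+sRv_1$. By planarity the two tracks have a common vertex $u_2$ there. The first track must meet $S^+$, at some $u_1$, before it first enters the parallelogram. The second must meet $S^-$, at some $u_3$, after it last leaves it. Adding the four distances along $u_0,u_1,u_2,u_3,u_4$ and using \eqref{eq:track} gives
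\[
\delta(u_0,u_4)\le Ra_0+C\theta R+O(\log N).
\]
The constant $C$ does not depend on $\theta$, so the claim follows for $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $x\in\cO$ Proposition~\ref{prop:local} applies to every direction. By compactness of the unit circle, $\du(y,z)\le C|y-z|$ for $y\neq z$ near $x$. By the triangle inequality the same holds for $y=z$.

By Theorem~\ref{thm:exist}, the functions $f_N/N$ are therefore locally Lipschitz on $\cO$ up to an error $o(1)$. The Arzel\`a--Ascoli argument gives locally Lipschitz subsequential limits $\hat g$, and these satisfy $\hat g(z)-\hat g(y)\le\du(y,z)$. At a point $x$ where $\hat g$ is differentiable, Proposition~\ref{prop:local} gives
\[
\ip{\nabla\hat g(x)}{v}\le\sigma'(j(x);v)\qquad\text{for all }v.
\]
This says that $\nabla\hat g(x)\in\partial\sigma(j(x))$, which proves (a). On $\cL$ the set $A_{j(x)}$ is a single point, which proves (b).

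We used only the inequality of Theorem~\ref{thm:exist} and finiteness on compact subsets of the component. So the argument also applies to $f_N=\delta(w_N,\cdot)$. With \eqref{eq:delta} this gives (c).
\end{proof}

\section{The Inverse Kasteleyn Matrix}
\label{sec:K}

We now prove Theorem~\ref{thm:K}. The upper bound follows from \eqref{eq:KM} and Theorem~\ref{thm:main}(c). The idea for the lower bound is that the upper bound holds on \emph{every} domain. This forces a strong maximum principle for the exponent.

Fix any subsequence of $N$. For $x,y\in\cL$ define, along this subsequence,
\[
u(x,y)=g(x)-g(y)+\limsup_{b/N\to x,\ w/N\to y}\frac1N\log|K_N^{-1}(b,w)| .
\]
The function $u$ is upper semicontinuous and $u\le0$. Since the subsequence is arbitrary, it suffices to show that $u(x,y)=0$ for $x\ne y$.

\subsection{Comparison Domains}
On $\cL$ the function $g$ is a $C^1$ solution of the analytic elliptic equation \eqref{eq:EL}, so it is real analytic. Let $D$ be a disc with closure in $\cL$ and let $\varphi$ be smooth on $\partial D$. By the implicit function theorem, for small $t>0$ there is a solution $g_t$ of \eqref{eq:EL} in $D$ with boundary values $g+t\varphi$, and $g_t\to g$ in $C^2(\overline D)$ as $t\to0$.

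The field $j_t=\nabla\rho(\nabla g_t)$ is liquid and divergence free, so it is the current of a function $h_t$. Since $\nabla\sigma(j_t)=\nabla g_t$ is a gradient, $h_t$ minimizes the surface tension for its boundary values. By the variational principle there are simply connected graphs $G_N'$ approximating $ND$ with limit shape $h_t$. We choose their Kasteleyn matrices $K_N'$ to agree with $K_N$ on common edges. Applying \eqref{eq:KM} and Theorem~\ref{thm:main}(c) to $G_N'$ gives
\[
|(K_N')^{-1}(b,w)|\le e^{N(g_t(w/N)-g_t(b/N))+o(N)}
\]
locally uniformly in $D$.

Let $D'$ be a smaller concentric disc and let $\chi$ be the indicator of $ND'$. Let $w/N\to y\in\cL\setminus\partial D'$ and put $F=K_N^{-1}(\cdot,w)$. Then $K_N'(\chi F)=\chi(w)1_w+r$. Here $r$ is supported within distance $C$ of $N\partial D'$, and is bounded by a constant times the neighboring values of $|F|$. Apply $(K_N')^{-1}$. For $b/N\to x\in D'$ we obtain
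\begin{multline}\label{eq:green}
\limsup\frac1N\log\big|K_N^{-1}(b,w)-\chi(w)(K_N')^{-1}(b,w)\big|\\
\le g(y)-g_t(x)+\max_{z\in\partial D'}\big(u(z,y)+g_t(z)-g(z)\big).
\end{multline}

\subsection{The Maximum Principle}
Fix $y\in\cL$ and let $E=\{x\in\cL\setminus\{y\}:u(x,y)=0\}$. This set is closed in the connected set $\cL\setminus\{y\}$. We show that it is open and non-empty.

Let $x\in E$, and let $D$ be a disc centered at $x$ with closure in $\cL\setminus\{y\}$. Suppose that $u(\cdot,y)<0$ somewhere on $\partial D$. Choose $\varphi\ge0$, not identically zero, supported where this holds. For small $t$ we have $u(\cdot,y)+t\varphi\le0$ on $\partial D$. Letting $D'\uparrow D$ in \eqref{eq:green} gives
\[
u(x,y)+g_t(x)-g(x)\le0 .
\]
But $g_t-g$ solves a linear elliptic equation without zero order term, so it is positive in $D$. This is a contradiction. Hence all small circles about $x$ lie in $E$, and $E$ is open.

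Suppose that $E$ is empty, and take $D'\subset D$ centered at $y$. By semicontinuity there is $\theta>0$ such that $u(z,y')\le-\theta$ for $z\in\partial D'$ and $y'$ near $y$. Take $\varphi$ non-constant, and $t$ so small that $|g_t-g|\le\theta/4$.

Apply \eqref{eq:green} to edges $bw$. It shows that the edge probabilities of $G_N$ and $G_N'$ differ by $o(1)$, uniformly on a macroscopic neighborhood of $Ny$. The mean heights then have the same limit, so $j_t=j$ near $y$. Hence $\nabla g_t=\nabla g$ near $y$, and by analyticity on all of $D$. This contradicts the choice of $\varphi$, and Theorem~\ref{thm:K} is proved. \qed

\section{Extension to Gas Regions}
\label{sec:gas}

Outside the liquid region, \eqref{eq:anti} no longer gives sharp lower bounds on $\delta$. We replace it by an inequality of Simon--Lieb type. For a gaseous or frozen current $j$ let
\[
H(v)=\sup_{B\in A_j}\ip{B}{v}.
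\]

\begin{lemma}\label{lem:step}
Let $M(b,w)>0$ in $G_N$ and $R\ge2$. Suppose that no edge of positive $\mu_j$-probability joins a black vertex of $G_N$ within distance $R$ of $b$ to a vertex outside $G_N$. Then there are a vertex $u$ and a vector $\xi$ with $|\xi|\le C$ such that
\begin{equation}\label{eq:step}
\delta(w,b)\ge\delta(w,u)+H(b-u+\xi)-C\log R .
\end{equation}
Here $|u-b|\le R+C$, and either $u=w$, or $u$ is black with $|u-b|>R$. If $bw$ is an edge of $\mu_j$-probability zero, then $u\ne w$.
\end{lemma}

\begin{proof}
Sample a matching $\omega$ of $G_N\setminus\{b,w\}$, and independently $\omega'\sim\mu_j$. Starting at $b$, follow the edges of $\omega'$ and $\omega$ alternately. This path is simple and almost surely stays in $G_N$. Stop it at $w$ or at the first black vertex farther than $R$ from $b$. There are $O(R)$ possible last edges, so one of them has probability $q\ge c/R$. Let $u$ be its endpoint.

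Let $B$ be in the interior of $A_j$, and approximate $\mu_j$ by $\Pb_{n,B}$. Suppose first that the last edge is $w'u$ with $u$ black. Switch $\omega$ along the path, and switch $\omega'$ along the path without its last edge. This maps the pair injectively to a matching of $G_N\setminus\{u,w\}$ and a matching of the torus without $b,w'$. The old weight equals the new weight times $\nu(w'u)e^{\ip{B}{w'-b}}$. Corollary~\ref{cor:torus} gives, as $n\to\infty$,
\[
q\,e^{-\delta(w,b)}\le e^{-\delta(w,u)}\,e^{\ip{B}{u-b}+C(1+|B|)} .
\]
If $u=w$, switch both matchings along the whole path. Then $\omega$ becomes a perfect matching and the same inequality results.

Neither $q$ nor $u$ depends on $B$. Optimizing over $B$ gives \eqref{eq:step}, because by the minimax theorem
\[
\sup_{B\in A_j}\big(\ip{B}{v}-C|B|\big)=\min_{|\xi|\le C}H(v+\xi).
\]

Finally let $bw$ be an edge and suppose that the path ends at $w$. Then either $bw\in\omega'$, or $bw$ closes the path to an $\omega'$-alternating cycle. By the Gibbs property, this has positive probability only if $bw$ has positive $\mu_j$-probability.
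\end{proof}

A \emph{gas bubble} of $\cL$ is an open set $U$ with compact closure in $\cO$, such that the current is constant and gaseous on $U$ and $\partial U\subset\overline\cL$. Let $\hat\cO\supset\cL$ be a connected open subset of $\cO$ that is covered by $\overline\cL$ and by gas bubbles with closures in $\hat\cO$. For a generic Aztec diamond this is the whole region inside the outer arctic curve.

\begin{theorem}\label{thm:gas}
The locally uniform subsequential limits of $f_N/N$ on $\hat\cO$, over all optimal gauges $f_N$, are exactly the admissible functions. If $b_N/N\to x\in\hat\cO$ and $w_N/N\to y\in\hat\cO$, then
\[
\lim_{N\to\infty}\frac1N\log M(b_N,w_N)=\min_{\hat g\text{ admissible}}\big(\hat g(y)-\hat g(x)\big).
\]
\end{theorem}

So a black monomer in a bubble sees the maximal admissible extension of $g$, and a white one sees the minimal extension. These are the two extensions that \cite{BB} constructs from tangent lines.

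\begin{proof}
Let $\hat g$ be admissible on $\hat\cO$. We claim that
\begin{equation}\label{eq:lower}
\dl(y,x)\ge\hat g(x)-\hat g(y)\qquad\text{for all }x,y\in\hat\cO .
\end{equation}
The local Lipschitz bound on $\du$ makes $\dl$ continuous on $\hat\cO\times\hat\cO$. So Theorem~\ref{thm:main} gives \eqref{eq:lower} for $x,y\in\overline\cL\cap\hat\cO$.

Now let $x$ lie in a bubble $U$ with current $j$. Suppose that \eqref{eq:lower} is known for $y$ and all points of $\partial U$. Take $w/N\to y$ and $b_0/N\to x$. Apply Lemma~\ref{lem:step} repeatedly with $R=\sqrt N$ to get vertices $b_0,b_1,\dots$, until we reach $w$ or leave $NU$.

For $B_0$ in the interior of $A_j$ we have $H(v)\ge\ip{B_0}{v}+c|v|$. So each step to a black vertex lowers $\delta(w,b_i)-\ip{B_0}{b_i}$ by at least $cR/2$. This quantity is $O(N)$ near $N\overline U$, so there are $O(\sqrt N)$ steps.

For $z$ close to $\overline U$, the set $A_{j(z)}$ lies in an arbitrarily small neighborhood of $A_j$. Hence, uniformly in $i$,
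\[
H(b_i-b_{i+1}+\xi_i)\ge N\hat g(b_i/N)-N\hat g(b_{i+1}/N)-o(R).
\]
Summing \eqref{eq:step} proves \eqref{eq:lower} for $y$ and $x$, whichever way the chain ends.

This covers $y\in\overline\cL$ and $x$ in a bubble. Color symmetry covers $y$ in a bubble and $x\in\overline\cL$. A second application of the argument covers the remaining pairs.

Subsequential limits of $\delta(w_N,\cdot)/N$ are admissible by the proof of Theorem~\ref{thm:main}. Together with \eqref{eq:lower}, this proves the formula for $M$.

It remains to realize a given $\hat g$. For a compact $Q\subset\hat\cO$ put
\[
f_N(v)=\min_u\big(a(u)+\delta(u,v)\big),
\]
where $a(u)=N\hat g(u/N)$ on $NQ$ and $a$ is a sufficiently large constant elsewhere. This gauge is optimal by Theorem~\ref{thm:exist}. By \eqref{eq:lower}, $f_N/N\to\hat g$ uniformly on $Q$. Let $Q$ exhaust $\hat\cO$ slowly with $N$.
\end{proof}

\section{Extension to Frozen Regions}
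\label{sec:frozen}

In frozen regions the microscopic boundary matters, since $o(N)$ extra defect lines do not change the limit shape. We treat the corners of polygonal domains.

Let $j$ be a vertex of $\Delta$. Let $\cC$ be the cone generated by $\Delta-j$, with extreme directions $e_1,e_2$. The function $H$ is finite and continuous on $\cC$ and infinite outside. It equals $\sigma'(j;\cdot)$ in the interior of $\cC$ \cite[Section~23]{Roc}. Since $\partial A_j$ is smooth, $H(v+v')<H(v)+H(v')$ for non-parallel $v,v'\in\cC$.

A curve is \emph{directed} if its velocity lies in $\cC$. Its \emph{length} is $|\gamma|=\int H(\gamma')$, which may be negative. A \emph{defect} is an edge of $\mu_j$-probability zero. On the square and hexagonal lattices these are the edges outside the brickwork pattern.

\begin{definition}\label{def:corner}
A \emph{frozen corner} is a region $U\subset\Omega$ with current $j$, bounded by two walls and an arc. The walls are segments $[T_-,T_0]$ and $[T_0,T_+]$ of $\partial\Omega$ with directions $e_1$ and $e_2$. The arc $\Gamma$ is a strictly convex $C^1$ curve from $T_-$ to $T_+$, tangent to the walls at its ends. We require:
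\begin{enumerate}
\item[(i)] The open arc lies in $\Omega$ and $h$ is $C^1$ near it. Locally, its other side belongs to $\cL$.
\item[(ii)] Near each point of the walls other than $T_\pm$, the set $\overline\Omega$ agrees with $\overline U$, and for large $N$ every edge leaving $G_N$ is a defect. Its end in $G_N$ is white along $(T_-,T_0)$ and black along $(T_0,T_+)$.
\end{enumerate}
\end{definition}

Condition (ii) holds for the usual straight zig-zag walls. The macroscopic conditions describe a typical convex corner of a polygon \cite{KO,ADPZ}. In particular they hold at all corners of the periodic Aztec diamonds and hexagons solved in \cite{BB}.

For $x\in\overline U$ let $z_\pm=z_\pm(x)\in\Gamma$ be the points where the two tangents from $x$ touch $\Gamma$, ordered so that $x-z_-$ and $z_+-x$ lie in $\cC$. Let $\Gamma_{z,z'}$ be the subarc from $z$ to $z'$.

\begin{theorem}\label{thm:frozen}
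Let $U$ be a frozen corner.
\begin{enumerate}
\item[(a)] The function $g$ extends continuously from $\cL$ to the open arc, and $g(z')-g(z)=|\Gamma_{z,z'}|$. Define $g(T_\pm)$ by this identity and put
\[
g_+(x)=g(z_-)+H(x-z_-),\qquad g_-(x)=g(z_+)-H(z_+-x).
\]
\item[(b)] Let $x\in U$ and $y\in\cL$. Then $\frac1N\log M(b_N,w_N)$ tends to $g(y)-g_+(x)$ if $(b_N,w_N)/N\to(x,y)$. It tends to $g_-(x)-g(y)$ if $(b_N,w_N)/N\to(y,x)$.
\item[(c)] If $e_N$ are defects with $e_N/N\to x\in U$, then $\frac1N\log\Pb_N(e_N)\to-I(x)$, where
\[
I(x)=g_+(x)-g_-(x)=H(x-z_-)+H(z_+-x)-|\Gamma_{z_-,z_+}|>0 .
\]
The upper bound also holds on the walls, away from $T_\pm$. With probability at least $1-e^{-cN}$ for large $N$, a given compact subset of $\overline U\setminus\Gamma$ contains no defect.
\end{enumerate}
\end{theorem}

We use the classical taut string principle. Among directed curves in $\overline U$ from $T_-$ to $x$, the unique shortest one follows $\Gamma$ to $z_-$ and then goes straight to $x$. Indeed, write the curves as graphs of functions $\phi$, so that the length is $\int\Phi(\phi')$ with $\Phi$ strictly convex. The taut string $\phi_*$ is concave, and is curved only where $\phi\ge\phi_*$. Integration by parts gives $\int\Phi'(\phi_*')(\phi'-\phi_*')\ge0$, and convexity finishes the argument.

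Once (a) is known, this gives
\begin{equation}\label{eq:taut}
g_+(x)\le g_+(z)+|\gamma|
\end{equation}
for every directed $\gamma$ in $\overline U$ from $z$ to $x$. Uniqueness for the endpoint $T_+$ shows that $I>0$ off $\Gamma$. The functions $g_\pm$ are continuous on $\overline U$, and $I=0$ on $\Gamma$.

Fix $y_0\in\cL$ and normalize $g(y_0)=0$. By Theorem~\ref{thm:main} it suffices to prove (b) for $y=y_0$.

\subsection{The Arctic Curve}
Let $z$ precede $z'$ on the open arc. Its tangents lie in the interior of $\cC$. Proposition~\ref{prop:local}, applied along a fine subdivision, gives
\begin{equation}\label{eq:fwd}
\du(z,z')\le|\Gamma_{z,z'}| .
\end{equation}

For the opposite direction we travel inside $\cL$. Choose $e,e'$ in the interior of $\cC$ such that $z-te$ and $z'+te'$ lie in $\cL$ for small $t>0$. By Proposition~\ref{prop:local}, $\du(z-te,z)$ and $\du(z',z'+te')$ are at most $Ct$.

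Let $k$ be the difference between $h$ and its affine part on $U$. In $\cL$ the level curves of $k$ are integral curves of the field $j(x)-j$, which takes values in the interior of $\cC$. So they are directed, and $k$ is strictly monotone in the direction $e_2-e_1$. As the level tends to zero, we therefore obtain level curves $\gamma$ in $\cL$ that converge uniformly to $\Gamma_{z,z'}$, each joining a point $z-te$ to a point $z'+t'e'$.

Monotonicity of $\nabla\rho$ gives $\ip{\nabla g(x)-B}{j(x)-j}\ge0$ for all $B\in A_j$. Hence $g$ increases along $\gamma$ by at least $|\gamma|$. Length is lower semicontinuous, so Theorem~\ref{thm:main}(c) yields
\begin{equation}\label{eq:bwd}
\du(z',y_0)+\du(y_0,z)\le-|\Gamma_{z,z'}| .
\end{equation}

Combining \eqref{eq:anti}, \eqref{eq:fwd} and \eqref{eq:bwd},
\[
0\le\du(y_0,z)+\du(z,y_0)\le\du(y_0,z)+\du(z,z')+\du(z',y_0)\le0 .
\]
So equality holds throughout, and in \eqref{eq:fwd} and \eqref{eq:bwd}. Put $g(z)=\du(y_0,z)=-\du(z,y_0)$. Upper semicontinuity of $\du$ shows that this extends $g$ continuously, and the equalities give (a).

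Proposition~\ref{prop:local} along the two tangent segments now gives
\begin{equation}\label{eq:upper}
\du(y_0,x)\le g_+(x),\qquad \du(x,y_0)\le-g_-(x)
\end{equation}
for $x$ in $U$ or on the open arc.

The second inequality also holds for $x\in(T_-,T_0)$. Indeed, by (ii) Lemma~\ref{lem:growth} applies there with radius $\theta N$. From any vertex near $Nx$ it reaches, at cost $C\theta N$, a vertex of $NU$ within distance $\theta N$ that lies at least $c\theta N$ from the wall. Apply \eqref{eq:upper} at that point and let $\theta\to0$.

\subsection{The Tangential Extensions}
Let $b_0/N\to x\in\overline U\setminus\Gamma$, and let $u_0$ be a vertex nearest to $Ny_0$. Suppose that either $w/N\to y_0$, or $b_0w$ is a defect. We claim that
\begin{equation}\label{eq:chain}
\delta(w,b_0)\ge\delta(w,u_0)+Ng_+(x)-o(N).
\end{equation}
We may assume that the left side is finite.

For small $\eta>0$ let $\Sigma$ be the union of $\Gamma$ and the line through $T_-+\eta e_1$ parallel to $e_2$. Apply Lemma~\ref{lem:step} repeatedly with $R=\sqrt N$, until the current vertex $b_m$ is within $2R$ of $N\Sigma$.

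The vectors $v_i=b_i-b_{i+1}+\xi_i$ lie in $\cC$, since $H(v_i)<\infty$. The cone $\cC$ is pointed, so some linear functional $\lambda$ decreases by at least $cR$ at each step to a black vertex. Thus there are $O(\sqrt N)$ steps, and the chain stays within $O(\sqrt N)$ of $N(x-\cC)$. In particular it stays away from $NT_+$. The stopping line keeps it away from $NT_-$. So by (ii) the lemma applies at every step.

The chain never ends at $w$. This is clear if $w/N\to y_0$. If $b_0w$ is a defect, the lemma excludes it at the first step. At a later step it would require $b_i-w+\xi_i\in\cC$, which is impossible since $\lambda(b_i-w)\le-cR+C$.

Along a subsequence, the rescaled polygonal curves with increments $v_i$ converge to a directed curve $\gamma$ in $\overline U$, from a point $z\in\Sigma\setminus\{T_\pm\}$ to $x$. Summing \eqref{eq:step} and using lower semicontinuity of length,
\[
\delta(w,b_0)\ge\delta(w,b_m)+N|\gamma|-o(N).
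\]
The second inequality of \eqref{eq:upper} holds at $z$, so
\[
\delta(w,b_m)\ge\delta(w,u_0)-\delta(b_m,u_0)\ge\delta(w,u_0)+Ng_-(z)-o(N).
\]
By \eqref{eq:taut}, $g_-(z)+|\gamma|\ge g_+(x)-I(z)$. The supremum of $I$ on $\Sigma\cap\overline U$ tends to zero with $\eta$. This proves \eqref{eq:chain}.

Taking $w/N\to y_0$ in \eqref{eq:chain} gives $\dl(y_0,x)\ge g_+(x)$. Color symmetry gives $\dl(x,y_0)\ge-g_-(x)$. With \eqref{eq:upper} this proves (b).

For a defect $e=b_0w$ we have $\Pb_N(e)=\nu(e)e^{-\delta(w,b_0)}$. By \eqref{eq:chain} and the bound on $\dl(x,y_0)$,
\[
\delta(w,b_0)\ge NI(x)-o(N).
\]
For $x\in U$, \eqref{eq:upper} gives the matching bound $\du(x,x)\le I(x)$. The last assertion of (c) follows from compactness and a union bound over $O(N^2)$ edges. Theorem~\ref{thm:frozen} is proved. \qed

\section{Explicit Formulas}

On the Aztec diamond and the hexagon, \cite{BB} gives $g=\operatorname{Re}\int d\zeta_x$ for an explicit family of differentials $d\zeta_x$ on the spectral curve or its double cover. We measure lengths so that a period of the lattice is $1/N$.

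In these examples $\nabla g$ extends continuously to the open arc, with values in $A_j$. Theorem~\ref{thm:frozen}(a) then gives $H(x-z_-)=\ip{\nabla g(z_-)}{x-z_-}$, and similarly at $z_+$. So $g_\pm$ are the tangential extensions of \cite{BB}. If $P_\pm$ are the zeros of $d\zeta_x$ that correspond to $z_\pm$, the cost of a defect is
\[
I(x)=\Big|\int_{P_-}^{P_+}d\zeta_x\Big| .
\]

Two classical enumerations give a check at the corner $T_0$. For the uniform Aztec diamond of order $2N$ the integral equals $2\log2$, and the corner domino is a defect with probability exactly $2^{-2N}$. For the uniform hexagonal lattice, with $e_1,e_2$ the lattice vectors spanning $\cC$,
\[
H(se_1+te_2)=s\log s+t\log t-(s+t)\log(s+t).
\]
Integrating this along one sixth of the circle inscribed in the regular hexagon of side one gives $I(T_0)=\log\frac{27}{16}$. By MacMahon's formula, the numbers of plane partitions in boxes $N\times N\times(N-1)$ and $N\times N\times N$ indeed have ratio $(16/27)^{N+o(N)}$.

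\end{document}
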